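# Two Transitions and a Gaussian Crossover for Percolating Free Surfaces in Assemblies of Faceted Grains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exposed surface of randomly placed overlapping polyhedra spans the system between the grain percolation threshold $\rho_{c1}$ and the void percolation threshold $\rho_{c2}$. Simulations have suggested a third, second order transition inside this interval, from sheath-like to tunnel-like surfaces, with a nonuniversal exponent $\nu_*$ between 1.2 and 1.85. We prove that throughout the interval there is a single percolating surface, whose local observables are infinitely differentiable in the density and have correlations decaying faster than any power. There is thus no intermediate critical point. We then find the limiting distribution of the sheath/tunnel order parameter, for every local rule assigning coordinates to a surface that wraps the periodic cell. The distribution is Gaussian and the scaling functions are explicit. The crossover has width $L^{-1/2}$ for aligned grains and $(\ln L/L)^{1/2}$ for randomly oriented grains, so $\nu_*=2$ in both cases. Its position depends on the rule and can be moved to any density in the interval.

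---

A porous solid built from randomly placed overlapping grains poses two percolation problems at once [1]. As the number density $\rho$ rises, the grains form a spanning cluster at $\rho_{c1}$, and the voids cease to span at $\rho_{c2}$. For spheres the two phases are known to coexist over a range of densities [2]. For the Platonic solids, simulations place the thresholds about an order of magnitude apart [3,4], and the bicontinuous range between them is of interest in the theory of composites [5].

Priour [3] examined this range through the free surfaces separating solid from void. He shrank each grain slightly and called a surface a tunnel or a sheath according to whether the RMS spread of its vertices grew or fell. The frequency of tunnels rose ever more steeply with system size near a density $\rho_{c*}$. This was interpreted as a second order transition, with $\nu_*\approx1.25$ for aligned grains and $\nu_*\approx1.7$ for randomly oriented ones. A sequel [4] concerns only the two percolation thresholds.

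Rigorous control of the supercritical phase is available for lattices and transitive graphs [6–8], for the solid phase of spheres [9], and for Voronoi percolation [10]. Unbounded interfaces have been established for Gaussian fields [11]. Central limit theorems are known for cluster functionals [12] and for additive functionals of overlapping grains [13]. None of these works treats the sheath/tunnel problem.

In this work, we determine analytically the nature of the whole interval $\rho_{c1}<\rho<\rho_{c2}$ and replace the fitted exponents with an exact scaling law. We first define the model and state the results. We then develop the connectivity estimate on which they rest.

Grain centers form a Poisson process of density $\rho$. Each grain is a copy of a convex polyhedron $K$ with its center in its interior, and lengths are scaled so that its diameter is below 1. The copies are either rotated independently and uniformly, or aligned. In the aligned case we assume that the symmetry group of $K$ fixes the center and acts irreducibly, as it does for the Platonic solids and the truncated icosahedron.

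Almost surely the boundary $\Sigma$ of the solid is a polyhedral two-manifold, and its components are the free surfaces. A vertex is a grain corner, a point where an edge of one grain pierces a face of another, or a point where faces of three grains meet.

Shrink every grain about its center by the factor $1-\epsilon$. A vertex $\mathbf x_i$ moves with the velocity $\mathbf u_i=d\mathbf x_i/d\epsilon$ fixed by $\hat{\mathbf n}\cdot\mathbf u_i=-h$ for each face through it. Here $\hat{\mathbf n}$ is the outward normal and $h>0$ is the distance of the face plane from its grain center. The change in the RMS spread of a surface has the sign of

$$W=\sum_{\alpha=1}^3W_\alpha,\qquad W_\alpha=\sum_i(x_{i\alpha}-\bar x_\alpha)\,u_{i\alpha},\tag{1}$$

where $\bar{\mathbf x}$ is the mean vertex position. The surface is a tunnel if $W>0$.

In a periodic cell of integer side $L$, Eq. (1) is unambiguous for surfaces that do not wrap. For a wrapping surface one must choose a periodic image of each vertex. A *local rule* attaches to each vertex an anchor $\mathbf a_i$ and selects the image whose anchor lies in $[-L/2,L/2)^3$. We require $\mathbf x_i-\mathbf a_i$ to be bounded and determined by the grains within a fixed distance. The rule must also respect translations and the point symmetries of the ensemble. The anchor could be the vertex itself, the mean center of its parent grains, or the mean of its neighbors on the surface.

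Throughout, $I$ is a compact subinterval of $(\rho_{c1},\rho_{c2})$, and all estimates are uniform for $\rho\in I$. We write $O(n^{-\infty})$ for a quantity bounded by $C_kn^{-k}$ for every $k$. Let $\chi_i$ indicate that vertex $i$ lies on an unbounded surface. A *local observable* is a sum $\sum_i g_i\chi_i$ over the vertices in a bounded region, or a finite product of such sums, where $g_i$ is bounded and determined by the grains within a fixed distance of $\mathbf x_i$.

**Theorem 1.** *Almost surely there is no unbounded free surface if $\rho<\rho_{c1}$ or $\rho>\rho_{c2}$, and exactly one if $\rho_{c1}<\rho<\rho_{c2}$. In the latter range:*

*(a) With probability $1-O(L^{-\infty})$, exactly one surface in the periodic cell wraps, and it does so in all three directions.*

*(b) The mean of every local observable is infinitely differentiable in $\rho$.*

*(c) Local observables a distance $n$ apart have covariance $O(n^{-\infty})$.*

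**Theorem 2.** *Fix a local rule, and let $3\mu(\rho)$ be the mean per unit volume of $\sum_i\chi_i\,(\mathbf x_i-\mathbf a_i)\cdot\mathbf u_i$. Put $\lambda_L=1$ for aligned grains and $\lambda_L=\ln L$ for randomly oriented grains. Then $\mu$ is infinitely differentiable. There is a scale $s_L(\rho)$, independent of the rule and satisfying $c\lambda_L\le s_L^2\le C\lambda_L$, such that for the wrapping surface the three variables*

$$\frac{\sqrt{12}\,(W_\alpha-\mu L^3)}{s_LL^{5/2}}\tag{2}$$

*converge to independent standard Gaussians, uniformly on $I$. Consequently, with $\Phi$ the Gaussian distribution function and $\tau=6\mu(\rho)\sqrt L/s_L$,*

$$P(W>0)=\Phi(\tau)+o(1),\tag{3}$$

$$P(\text{the signs of the }W_\alpha\text{ disagree})=3\,\Phi(\tau/\sqrt3)\,\Phi(-\tau/\sqrt3)+o(1).\tag{4}$$

To prove these statements we tile space by closed unit cubes. Distances between cubes are measured in the maximum norm of their centers, and cubes at distance 1 are adjacent. The block $B_n(z)$ is the union of the cubes within distance $n$ of $z$, and $B_n=B_n(0)$. No grain meets two cubes at distance 2 or more. The *extent* of a set is the longest side of its bounding box.

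**Lemma.** *Let $\mathcal O$ be either the solid or the void. With probability $1-O(n^{-\infty})$, the set $\mathcal O\cap B_{n/2}$ has a component of extent at least $n/4$, and all components of $\mathcal O\cap B_n$ of extent at least $n/10$ are connected within $\mathcal O\cap B_{2n}$.*

We know of no published version for the void, so we give a proof in three stages. The first carries the argument of Diskin, Easo, Ramanan Radhakrishnan, Sudakov and Tassion [7] to the continuum. The second follows Benjamini and Tassion [14]. The third combines the fluctuation bound of Aizenman, Kesten and Newman [15] with local modifications in the manner of Ref. [16].

All three stages use the following representation. Call a change *favorable* if it enlarges $\mathcal O$, and let $\rho'$ be less favorable than $\rho$. The grains centered in each cube can be made to depend on an independent switch, on with probability $p\in(0,1)$, with these properties:

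- Turning a switch on is favorable.
- With all switches off, $\mathcal O$ still contains a sample of the phase at density $\rho'$.
- A cube lies in $\mathcal O$ if it and its 26 neighbors are on.

For the void, a cube that is on holds no centers. A cube that is off holds $k\ge1$ centers with the Poisson probability divided by $1-p=(1-e^{-\rho})/(1-e^{-\rho'})$, and is otherwise empty. This count is stochastically below a Poisson count of mean $\rho'$, because the ratio of tails $P_\rho(N\ge k)/P_{\rho'}(N\ge k)$ decreases in $k$.

For the solid, split off grains of density $\rho-\rho'$ and call a cube on if those centered in it cover it. The two conditional laws can be coupled monotonically, by Strassen's theorem and the Harris inequality (increasing events of a Poisson process are positively correlated [17]).

A *sprinkling* adds each block of a given radius independently with a small probability $\varepsilon$. Writing each switch as the maximum of many independent ones shows that the phase at $\rho$ contains the phase at $\rho'$ together with any fixed number of independent sprinklings. Applied to the complementary phase, this also shows that a supercritical phase still percolates when cubes are removed independently with a small probability $\varepsilon'$.

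*First stage.* We show that at any supercritical density, for large $r$,

$$P(B_r\text{ meets no unbounded component of }\mathcal O)\le e^{-cr^2}.\tag{5}$$

It suffices to treat $\mathcal O$ at a less favorable supercritical density, supplemented by three sprinklings. These are *seed* and *glue* blocks of radius 2 and *final* blocks of radius 5.

Put $\kappa=\varepsilon/54$, and choose $J$ and $\delta$ with $(1-\varepsilon)^J+2\sqrt\delta<(1-e^{-\kappa})/2$. Choose $R$ so that, with probability at least $1-\delta$, no set of at most $J$ cubes intercepts all paths in $\mathcal O$ from $B_R$ to infinity. This is possible because random removal deletes such a set with probability at least $\varepsilon'^J$, whereas $B_R$ is connected to infinity after removal with probability tending to 1. Last, choose $\ell$ with $(1-\varepsilon^{(2R+3)^3})^\ell<(1-e^{-\kappa})/2$, and put $t=\lfloor r^2/[2\ell(4R+5)^2]\rfloor$.

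Fix a large block $\Lambda$. Let $D$ be the set of cubes met by the cluster of $B_r$ when all three sprinklings are used and $B_r$ is counted as part of the phase. Let $\mathcal C$ be the cluster of the exterior of $\Lambda$ when only seed and glue blocks are used. Condition on a value of $D$ whose 3-neighborhood $S$ lies in $\Lambda$. Outside $S$, the set $\mathcal O$ and the seed and glue variables keep their laws.

We grow a set $E$ of cubes, starting from the exterior of $\Lambda$, while maintaining two properties. Each cube of $E$ is within distance 1 of a cube met by $\mathcal C$. Also, $\mathcal O$ and the glue variables keep their laws on the finite set $U$ of cubes outside $S\cup E$.

For a ball $b$ in the graph distance of $U$, let $X(b)$ be the set of cubes of $U$ met by the cluster of $b$ in $(\mathcal O\cap U)\cup b$. Call $b$ *inward* if $X(b)$ has a cube adjacent to $S$. Call it *outward* if $b$ has a cube adjacent to $E$, or if $X(b)$ has at least $J$ such cubes.

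A ball of radius $R$ is inward or outward with probability at least $1-\delta$. Indeed, either it has a cube adjacent to $S\cup E$, or it is a full block. In the second case the cubes of $X(b)$ adjacent to $S\cup E$ intercept all paths to infinity. By the Harris inequality, one of the two events then has probability at least $1-\sqrt\delta$.

Along any path in $U$ from $S$ to $E$, the first ball is surely inward and the last is surely outward. The path therefore carries the center of a ball of radius $R+1$ that is both inward and outward with probability at least $1-2\sqrt\delta$. As in Ref. [7], we call this a mid-ball.

In one round we test up to $\ell$ mid-balls, each disjoint from all balls tested before, until we find one whose cubes all carry seed blocks. We then reveal $X(b)$ and the glue variables on it. The round succeeds if a seeded ball is found, it is inward and outward, and either $b$ is adjacent to $E$ or a cube of $X(b)$ adjacent to $E$ carries a glue block. By our choices this has conditional probability at least $e^{-\kappa}$.

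After a success the cluster of $b$ belongs to $\mathcal C$. We add to $E$ all cubes outside $S$ within distance 1 of $X(b)$. Both properties are restored, and $E$ gains a cube adjacent to $S$. We stop once $E$ has $t$ such cubes.

Mid-balls do not run out. Each of the $(2r+1)^2$ vertical columns through $B_r$ supplies a path beyond its last cube in $S$, unless the next cube is in $E$. Fewer than $t$ columns are lost in this way. Each of the at most $t\ell$ tested balls rules out at most $(4R+5)^2$ more.

Thus, with conditional probability at least $e^{-\kappa t}$, at least $t/27$ cubes met by $\mathcal C$ lie within distance 5 of $D$. Call the joint occurrence of this event and of $S\subset\Lambda$ the event $A$.

We now bound $P(A)$ from above. Reveal everything except the final blocks centered at cubes met by $\mathcal C$. On $A$, the cluster of $B_r$ touches none of these blocks that are present, since they are connected to the exterior of $\Lambda$. It therefore equals the cluster computed without them, and at least $t/27$ specified blocks must be absent. Hence

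$$e^{-\kappa t}P(S\subset\Lambda)\le P(A)\le(1-\varepsilon)^{t/27}\le e^{-2\kappa t}.$$

Letting $\Lambda$ grow gives Eq. (5).

*Second stage.* Take $\rho'$ supercritical and less favorable than every density in $I$. Write each switch as the maximum of two independent layers, and put $r=\lceil(\ln n)^{2/3}\rceil$. A *bridge* is a path of $O(r)$ cubes that are on together with their neighbors. In either layer, a given bridge is present with probability at least $e^{-O(r)}=n^{-o(1)}$.

With all switches off, Eq. (5) shows that with probability $1-O(n^{-\infty})$ every block of radius $r$ in $B_{2n}$ meets a component of $\mathcal O\cap B_{2n}$ reaching the boundary. This already gives the first assertion of the Lemma. Select one such component, an *arm*, for each block.

Let $V_j$ be the block of radius $3n/2-j\sqrt n$, for $0\le j\le4\log_2n+1$. Group the arms into classes according to their connections in $B_{2n}$, using the first-layer switches outside $V_j$. Let $N_j$ count the classes with an arm meeting $V_j$.

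Suppose that at least two of these classes have arms meeting $V_{j+1}$, and fix one of them. Consider a concentric cubical surface well inside $V_j\setminus V_{j+1}$. It is met by this class and by another, and each of its points is within $O(r)$ of an arm of a class counted by $N_j$. Since the surface is connected, some point is within $O(r)$ of both the fixed class and a different counted class.

There are of order $\sqrt n/r$ well separated surfaces, each giving an independent chance of a bridge. Except with probability $O(n^{-\infty})$, every class reaching $V_{j+1}$ thus merges with another, and $N_{j+1}\le\max(1,N_j/2)$. Since $N_0=O(n^3)$, one class survives. The first layer has therefore produced a connected *backbone* in $\mathcal O\cap B_{2n}$ that meets every block of radius $r$ in $B_n$.

*Third stage.* Condition on everything except the second layer, whose switches are on with some probability $q$ bounded away from 0 and 1. Reveal the switches around one cube of $B_n$ and choose a component of $\mathcal O$ in that cube. Explore its cluster in $\mathcal O\cap B_n$, revealing one at a time the switches within distance 1 of the cubes it meets. Let $v$ be the total number revealed, and let $F$ be the decreasing event that the cluster misses the backbone.

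Condition further on the first $v_0\ge\sqrt n$ revealed switches. Let $M$ count the cubes met by the cluster that are farther than $3r$ from all of these, so that $v\le27M+Cr^3v_0$. From each such cube, a bridge of switches outside the first $v_0$ would destroy $F$. Turning its switches on one by one produces a pivotal switch. Changing $O(r)$ switches costs a factor $e^{O(r)}$ in probability, and each switch lies in $O(r^3)$ of these bridges. Russo's formula therefore gives

$$\mathbb E[M;F]\le n^{o(1)}\left|\frac{dP(F)}{dq}\right|\le n^{o(1)}\,\mathbb E[\,|T|;F\,],$$

where $T$ is the number of newly revealed switches that are on, minus $q$ times the number newly revealed.

The partial sums $T_j$ form a martingale. Hoeffding's inequality gives $P[\sup_j(|T_j|-\beta j)>x]\le2e^{-8\beta x}$. Taking $\beta=v_0^{-1/2}$ and $x=v_0^{1/2}\ln^2n$, we find

$$\mathbb E[\,|T|;F\,]\le v_0^{-1/2}\,\mathbb E[v;F]+v_0^{1/2}\ln^2n\,\big[P(F)+e^{-\ln^2n}\big].$$

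Insert the bound on $v$ and absorb the term in $M$ on the left. This yields $\mathbb E[M;F]\le n^{o(1)}v_0^{1/2}[P(F)+e^{-\ln^2n}]$. By Markov's inequality, after averaging over the first $v_0$ switches,

$$P(F,\,v\ge C'r^3v_0)\le n^{-1/5}P(F,\,v\ge v_0)+e^{-\ln^2n}.$$

Between $\sqrt n$ and $n/10$ this can be iterated a number of times that diverges with $n$. Hence $P(F,\,v\ge n/10)=O(n^{-\infty})$. The mean number of starting components is $O(n^3)$. With probability $1-O(n^{-\infty})$, every component of extent at least $n/10$ therefore meets the backbone, which proves the Lemma.

We now pass from phases to surfaces. In an open box, or in all of space, each component of $\Sigma$ borders exactly one solid and one void component. A closed loop crosses it an even number of times, because the domain is simply connected. The graph with solid and void components as nodes and surfaces as links is therefore a tree.

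This has two consequences. Surfaces bordering the same pair of components coincide. Moreover, any solid component and any void component are separated by a single surface whose extent is at least the smaller of theirs. Otherwise that surface would fit in a smaller box whose connected complement is reached by both.

Let $G(z,n)$ be the event that $\Sigma\cap B_{n/2}(z)$ has a component of extent at least $n/4$, and that all components of $\Sigma\cap B_n(z)$ of extent at least $n/10$ are joined in $\Sigma\cap B_{3n}(z)$. A large surface borders large components of both phases. The Lemma and the two consequences above thus give

$$P[G(z,n)]=1-O(n^{-\infty}).\tag{6}$$

On these events, the large surfaces belonging to adjacent $z$, or to scales $n$ and $2n$, are joined to one another. The Borel–Cantelli lemma along $n=2^j$ gives existence and uniqueness of the unbounded surface. Outside $[\rho_{c1},\rho_{c2}]$ there is none, since it would border unbounded components of both phases.

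Let $\chi_i^n$ indicate that the surface through vertex $i$ reaches Euclidean distance $n$ from it. In the periodic cell, imposing $G(z,L/100)$ at every $z$ proves part (a). It also identifies the wrapping surface with $\chi_i^{n_L}=1$, where $n_L$ is the power of two in $(L/20,L/10]$.

Next let $H_n$ be the event that $G(z,n/100)$ holds whenever $n/2\le|z|\le3n$. For large $n$ it depends only on grains at distance at least $n/3$ from the origin, and it fails with probability $O(n^{-\infty})$. On $H_n$ we have $\chi_i^n=\chi_i^{2n}$ for all vertices near the origin.

For a local observable $\mathcal X$, let $\mathcal X^n$ be obtained by replacing $\chi$ with $\chi^n$. The difference $\mathcal X^{2n}-\mathcal X^n$ has range $O(n)$, and all its moments are $O(n^{-\infty})$. Differentiating its mean $j$ times in $\rho$ inserts a polynomial of degree $j$ in the volume and the number of grains within that range. By Hölder's inequality the derivative is still $O(n^{-\infty})$. Summing over dyadic $n$ proves part (b). Part (c) follows because distant copies of $\mathcal X^n$ are independent. This completes the proof of Theorem 1.

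We turn to Theorem 2, beginning with the vertex speeds. For aligned grains they take finitely many values. For randomly oriented grains they are unbounded. An edge $\hat{\mathbf e}$ of a grain centered at $\mathbf c_2$, piercing a face of a grain centered at $\mathbf c_1$, gives

$$\mathbf u=-(\mathbf x-\mathbf c_2)+\frac{\hat{\mathbf n}\cdot(\mathbf c_1-\mathbf c_2)}{\hat{\mathbf n}\cdot\hat{\mathbf e}}\,\hat{\mathbf e}.\tag{7}$$

In general $|\mathbf u|\le C/d$. Here $d=|\hat{\mathbf n}\cdot\hat{\mathbf e}|$ for a piercing vertex, and $d=|\det(\hat{\mathbf n}_1,\hat{\mathbf n}_2,\hat{\mathbf n}_3)|$ for a vertex on three grains.

At fixed orientations, the measure of the parent positions that place a vertex in a given cube is proportional to $d$. Uniform orientations give $P(d\le x)\le Cx$. Let $N$ be the number of grains within a fixed distance of the cube. The Mecke formula [17], which integrates over the parents while leaving the other grains Poisson distributed, yields

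$$\mathbb E\sum_{i\in\text{cube}}N^k\,\mathbf 1\{|\mathbf u_i|>y\}\le C_k\,y^{-2}.\tag{8}$$

A cube holds $O(N^3)$ vertices, so its total speed has all moments of order below 2. The argument for part (b) then applies to $\mu$ and shows that it is smooth.

Truncate the speeds at $u_{\max}=L^{3/2}(\ln L)^{1/4}$. By Eq. (8), the probability that this affects any vertex in the periodic cell is $O[(\ln L)^{-1/2}]$. The total truncated speed in a cube has second moment $O(\lambda_L)$. Its third moment is $O(u_{\max})$, and is bounded for aligned grains.

Let $\mathbf Y_z^n$ be the sum of the truncated $\chi_i^n\mathbf u_i$ over the vertices anchored in cube $z$. Its mean vanishes, because the ensemble has no invariant vector. The speeds near $z$ are independent of the translate of $H_n$ to $z$, so $\|\mathbf Y^{2n}_z-\mathbf Y_z^n\|_2=\lambda_L^{1/2}O(n^{-\infty})$. These differences have range $O(n)$. Summing over dyadic scales gives, for any weights $w_z$,

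$$\Big\|\sum_zw_z(\mathbf Y_z^{n_L}-\mathbf Y_z^n)\Big\|_2\le\lambda_L^{1/2}\,O(n^{-\infty})\Big(\sum_zw_z^2\Big)^{1/2}.\tag{9}$$

The same decomposition in infinite space shows that the covariances of $\mathbf Y_z^\infty$ are absolutely summable, with sum $O(\lambda_L)$. This sum is the covariance per unit volume of the total truncated velocity in a large window. It does not depend on the window shape or on the rule, which affect only boundary terms. By symmetry it is a multiple of the identity, which defines $s_L^2$.

The essential point is that $s_L^2\ge c\lambda_L$. As is customary for variance lower bounds [18], we construct a local change that alters the total velocity. For a finite family $\mathcal A$ of grains, write $\mathbf V(\mathcal A)$ for the sum of the vertex velocities of their union.

For aligned grains we claim that $\mathbf V\ne0$ for some family in general position with a common interior point. Let $\mathcal P$ be the intersection of the grains of such a family, and let $k(i)$ be the number of parent grains of a vertex $i$ of $\mathcal P$. Inclusion–exclusion gives

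$$\sum_{\mathcal A'\subset\mathcal A}(-1)^{|\mathcal A'|}\,\mathbf V(\mathcal A')=\sum_{i\in\mathcal P}(-1)^{k(i)}\mathbf u_i,\tag{10}$$

since the contributions of a candidate vertex cancel if it lies outside any grain.

Take for $\mathcal P$ a very small copy of $K$, with its face planes shifted generically. Realize it first with a separate grain for each face, so that every $k(i)=3$. Then let a single grain supply two adjacent faces. This changes $k(i)$ to 2 at the two ends of their common edge and leaves all the velocities unchanged.

If $\mathbf V$ always vanished, Eq. (10) would force the velocities at these two ends to sum to zero. But each has component $-h$ along the normal of a shared face. This proves the claim. The family found has at least two grains, since $\mathbf V=0$ for one grain by symmetry. Its value of $\mathbf V$ is unchanged by small displacements.

For randomly oriented grains we use two overlapping grains $K_1$ and $K_2$, with an edge $\hat{\mathbf e}$ of $K_2$ lying in the plane of a face of $K_1$ and passing through that face. Rotate $K_2$ about $\hat{\mathbf e}$ and translate it along the face, both generically. Then $\hat{\mathbf n}\cdot(\mathbf c_1-\mathbf c_2)\ne0$. Also, no other edge of either grain lies in a face plane of the other. The translation removes such coincidences for faces whose normal is not $\pm\hat{\mathbf n}$, and the rotation removes the rest.

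For nearby placements, all vertices but one therefore have bounded speed. Placements in which the edge pierces the face with $x\le|\hat{\mathbf n}\cdot\hat{\mathbf e}|\le2x$ have measure at least $cx^2$. By Eq. (7) they give a speed of order $1/x$. As $K_2$ ranges over a small neighborhood, the truncated $\mathbf V$ thus has bounded mean and variance at least $c\ln u_{\max}$.

In either case, a plane cuts a small tip from one grain $K_1$ of the cluster and leaves the other grains below it. Call a site *prepared* if two conditions hold in a half-ball of radius 3 below this plane:

- The only grains meeting it are $K_1$ and possibly the other cluster grains, all close to their nominal placements.
- For aligned grains the others are all present or all absent, while for randomly oriented grains $K_2$ is present.

The cluster is star-shaped about an interior point. In every allowed state, its surface in the half-ball is therefore a sphere with the same cap removed. Changing the state changes no connection elsewhere.

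A site is prepared and lies on the unbounded surface with positive probability. To see this, chain the events of Eq. (6) along the two normals to the plane, using blocks of growing size. For large $y$, with positive probability, an unbounded solid path then runs above height $y$ and an unbounded void path runs below height $-y$, both starting in $B_{3y}$. Delete the grains centered in $B_{4y}$ below height $y-1$. Insert the cluster, together with a chain of grains above the plane that joins the tip to the solid path. Such finite modifications preserve positive probability. The surface of the cluster now separates unbounded solid from unbounded void, so it is unbounded. The probability is continuous in $\rho$ by Theorem 1, and hence bounded below on $I$.

Take sites on a sparse lattice, and condition on everything except the states of the prepared sites. The states are independent, and each one on the unbounded surface contributes at least $c\lambda_L$ to the variance of the total velocity. These sites have positive density, so $s_L^2\ge c\lambda_L$.

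We can now evaluate Eq. (1). Let $z$ run over the cube centers of the periodic cell. With probability tending to 1,

$$W_\alpha=\sum_zz_\alpha Y^{n_L}_{z\alpha}+\sum_i(x_{i\alpha}-z_{i\alpha})u_{i\alpha}-\bar x_\alpha\sum_zY_{z\alpha}^{n_L},\tag{11}$$

where $z_i$ is the center of the cube containing $\mathbf a_i$, and the middle sum runs over the truncated terms with $\chi_i^{n_L}=1$.

By stationarity and symmetry, the middle sum has mean $\mu L^3+O(L^3/u_{\max})$. The estimate behind Eq. (9) bounds its fluctuations by $O(\lambda_L^{1/2}L^{3/2})$. It bounds the last term by the same order, since $\bar{\mathbf x}=O(1)$ in probability. Only the first sum, whose weights are of order $L$, fluctuates on the scale of Eq. (2).

For fixed $n$ the field $\mathbf Y^n$ has finite range, and $\sum_zz_\alpha z_\beta=\delta_{\alpha\beta}L^3(L^2-1)/12$. Hence

$$\mathrm{Cov}\Big(\sum_zz_\alpha Y^n_{z\alpha},\sum_zz_\beta Y^n_{z\beta}\Big)=\delta_{\alpha\beta}\frac{L^5}{12}\big[s_L^2+\lambda_LO(n^{-\infty})\big]+O_n(\lambda_LL^4).\tag{12}$$

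The last term includes the pairs of cubes on opposite sides of the periodic boundary.

We use the following theorem of Chen and Shao [19]. Consider a sum, of unit variance, of $m$ centered variables with a dependency graph of bounded degree and third absolute moments at most $\gamma$. Its distribution function differs from $\Phi$ by at most $Cm\gamma$, with $C$ depending only on the degree.

For any fixed linear combination of the three components, this bound is $O_n(L^{-3/2})$ for aligned grains. For randomly oriented grains it is

$$O_n\!\big[L^6u_{\max}/(L^5\ln L)^{3/2}\big]=O_n\big[(\ln L)^{-5/4}\big].$$

Letting $L\to\infty$ and then $n\to\infty$, with Eq. (9) controlling the remainder, proves the Gaussian limit. The sum $W$ is then centered at $3\mu L^3$ with spread $s_LL^{5/2}/2$, which gives Eq. (3). Each $W_\alpha$ is positive with probability $\Phi(\tau/\sqrt3)+o(1)$, asymptotically independently of the others, which gives Eq. (4). This proves Theorem 2.

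Ref. [3] weights surfaces by their numbers of vertices. Let $\theta(\rho)$ be the fraction of vertices on the unbounded surface, and $f(\rho)$ the fraction on finite surfaces with $W>0$. Both are smooth and self-averaging by the same dyadic decomposition. The mean tunnel prevalence is therefore

$$f(\rho)+\theta(\rho)\,\Phi(\tau)+o(1).\tag{13}$$

This develops a step as $L\to\infty$ only because it records the sign of the smooth function $\mu$.

Near a simple zero $\rho_{c*}$ of $\mu$ we have $\tau\simeq6\mu'(\rho_{c*})(\rho-\rho_{c*})\sqrt L/s_L$, which gives the widths in Table I. At a degenerate zero the crossover can only be wider. Equations (3) and (4) depend on the same variable $\tau$, so the prevalence and the sign discrepancy share one set of indices, as was observed in Ref. [3]. For the wrapping surface, the tunnel probability tends to $1/2$ at $\rho_{c*}$ and the discrepancy peaks there at $3/4$, whatever the grain shape.

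| Grains | Fitted $\nu_*$ [3] | Crossover width at a simple zero | Exact $\nu_*$ |
|---|---|---|---|
| Aligned | 1.20–1.4 | $L^{-1/2}$ | 2 |
| Randomly oriented | 1.65–1.85 | $(\ln L/L)^{1/2}$ | 2, with a logarithm |

*TABLE I. Sheath/tunnel scaling for the Platonic solids and the truncated icosahedron. The last two columns hold for every local rule.*

The position of the zero is not a property of the surface. Equation (1) is a dipole moment, and like the dipole moment of a periodic dielectric [20] it depends on how the cell is cut. The rule $\mathbf a_i=\mathbf x_i$ gives $\mu=0$, and hence tunnel probability $1/2$ at every density. The rules $\mathbf x_i-\mathbf a_i=\pm\mathbf u_i/|\mathbf u_i|$ give $\mu=\pm\mu_1$ with $\mu_1>0$. They classify the same surface as a tunnel or as a sheath, respectively, throughout the interval.

A simple zero can also be placed at any chosen $\rho_0\in I$. Let $g_i$ indicate that no grain center lies in the spherical shell of unit volume and inner radius $R$ about $\mathbf x_i$. Let $\mu_g$ belong to the rule $\mathbf x_i-\mathbf a_i=g_i\mathbf u_i/|\mathbf u_i|$. With $\chi^n$ in place of $\chi$ and $n\le R/2$, independence gives $\mu_g=e^{-\rho}\mu_1$ exactly. The remaining dyadic terms and their derivatives are $O(R^{-\infty})$. For large $R$, the ratio $\mu_g/\mu_1$ therefore has a negative derivative on $I$. If $g_0$ is its value at $\rho_0$, the rule $\mathbf x_i-\mathbf a_i=(g_0-g_i)\mathbf u_i/|\mathbf u_i|$ gives sheaths below $\rho_0$ and tunnels above it.

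Ref. [3] does not state how its wrapping surfaces were given coordinates, so we cannot recompute its values of $\rho_{c*}$. A rule that unwraps the surface along a tree grown from a seed is not local, and Theorem 2 does not cover it. Theorem 1 involves no rule and applies regardless. The $L^4$ term in Eq. (12) would on its own give an apparent exponent of 1. It may account for fitted values between 1 and 2, but we have not shown this.

Finally, we consider structurally disordered grains. The proof of Theorem 1 uses only convexity, bounded diameter, an interior center and finite moments of the number of faces. It therefore holds for the cubes of Ref. [3] that are cut by a Poisson number of random planes. When the parent cubes are randomly oriented, Theorem 2 also holds, with $\lambda_L=\ln L$. Equation (8) can be averaged over shapes, with $N$ counting faces, and the prepared sites can be built from uncut cubes, which occur with positive probability.

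In conclusion, the percolating free surface is unique between $\rho_{c1}$ and $\rho_{c2}$, and its local statistics are singular nowhere in that interval. For every local rule, the change from sheath to tunnel is a Gaussian crossover governed by Eqs. (3) and (4). Its exponent at a simple zero is $\nu_*=2$, with a logarithmic correction caused by grazing contacts between randomly oriented grains. Its location is set by the treatment of the periodic boundary, which leaves grain and void percolation as the only critical points of the surface's local statistics.

---

[1] R. Meester and R. Roy, *Continuum Percolation* (Cambridge University Press, 1996).

[2] A. Sarkar, Adv. Appl. Probab. **29**, 878 (1997).

[3] D. J. Priour, Jr., arXiv:2510.08296.

[4] D. J. Priour, Jr., arXiv:2606.16169.

[5] M. Skolnick and S. Torquato, Phys. Rev. Materials **9**, 055601 (2025).

[6] G. R. Grimmett and J. M. Marstrand, Proc. R. Soc. London A **430**, 439 (1990).

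[7] S. Diskin, P. Easo, R. Ramanan Radhakrishnan, B. Sudakov, and V. Tassion, arXiv:2603.03257.

[8] C. Mönch, arXiv:2612.17574.

[9] M. D. Penrose and A. Pisztora, Adv. Appl. Probab. **28**, 29 (1996).

[10] B. Dembin and F. Severo, arXiv:2311.00555.

[11] H. Duminil-Copin, A. Rivera, P.-F. Rodriguez, and H. Vanneuville, arXiv:2108.08008.

[12] M. D. Penrose, Ann. Probab. **33**, 1945 (2005).

[13] D. Hug, G. Last, and M. Schulte, Ann. Appl. Probab. **26**, 73 (2016).

[14] I. Benjamini and V. Tassion, Ann. Inst. H. Poincaré Probab. Statist. **53**, 997 (2017).

[15] M. Aizenman, H. Kesten, and C. M. Newman, Commun. Math. Phys. **111**, 505 (1987).

[16] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[17] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).

[18] M. D. Penrose and J. E. Yukich, Ann. Appl. Probab. **11**, 1005 (2001).

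[19] L. H. Y. Chen and Q.-M. Shao, Ann. Probab. **32**, 1985 (2004), Theorem 2.7.

[20] R. Resta, Rev. Mod. Phys. **66**, 899 (1994).
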